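\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pn}{\mathbb{P}_n}
\newcommand{\Mnp}{\mathcal{M}_{\mathrm{nonpar}}}
\newcommand{\Mun}{\mathcal{M}_{\mathrm{union}}}
\newcommand{\Sun}{S^{\mathrm{union}}}

\title{Efficiency bounds and multiple robustness in causal mediation analysis:\\ A short proof from one identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Semiparametric inference about natural direct and indirect effects rests on the efficient influence function found by Tchetgen Tchetgen and Shpitser (2012). Existing derivations either differentiate the nuisance functions along a submodel or bound a second-order remainder. This paper gives a proof that does neither. The estimating function, evaluated with the regressions of one law and the weights of another, is unbiased under both laws. The change in the mediation functional is therefore exactly the integral of one function against the change in the law, and the influence function is the limit of that function. The argument needs no bound on the outcome or on the weights, and it covers the total effect at the same time. From the same unbiasedness property we recover the regularity, triple robustness and local efficiency of the associated estimators.
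\end{abstract}

\section{Introduction}

A mediation analysis asks how much of the effect of a binary exposure $E$ on an outcome $Y$ is transmitted by an intermediate variable $M$. Let $Y_{e,m}$ and $M_e$ be the counterfactual outcome and mediator. Following Robins and Greenland (1992) and Pearl (2001), one writes
\[
\underbrace{\E(Y_{1,M_1}-Y_{0,M_0})}_{\text{total effect}}
=\underbrace{\E(Y_{1,M_1}-Y_{1,M_0})}_{\text{natural indirect effect}}
+\underbrace{\E(Y_{1,M_0}-Y_{0,M_0})}_{\text{natural direct effect}} .
\]

Tchetgen Tchetgen and Shpitser (2012), henceforth TS, developed the efficiency theory for these effects given baseline confounders $X$. Their main result, Theorem~1, gives the efficient influence functions in the nonparametric model. Their Theorem~2 turns these into estimators that are regular and asymptotically linear (RAL) whenever correct working models are available for one of the following:
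\begin{itemize}
\item[(a)] the outcome regression and the mediator density;
\item[(b)] the outcome regression and the exposure probability;
\item[(c)] the mediator density and the exposure probability.
\end{itemize}
The corresponding sets of laws are denoted $\mathcal M_a$, $\mathcal M_b$ and $\mathcal M_c$, and their union is $\Mun$.

The usual order is to compute the influence function first and to check robustness afterwards. We show that the first computation is unnecessary. The estimating function for a counterfactual mean $\psi$ is built from weights and regressions, and it is unbiased when either set is correct. Let $D_t$ be this function with the regressions of a law $P$ and the weights of a second law $P_t$. Then $D_t$ is unbiased under both laws, so that
\begin{equation}\label{secant}
\psi(P_t)-\psi(P)=\int D_t\,d(P_t-P).
\end{equation}
If $dP_t=(1+tU)\,dP$, the right-hand side is $t\,\E(D_tU)$. Dividing by $t$ and letting $t\to0$ identifies $D_0-\psi$ as the influence function. All that is needed is continuity of the weights in $t$.

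Section~\ref{sec:main} states the unbiasedness lemma and the two theorems of TS. Section~\ref{sec:compare} compares the argument with earlier ones and credits its ingredients. Complete proofs are in the Appendix.

\section{The nonparametric mediation functional}\label{sec:main}

\subsection{Identification}

The data are $n$ independent copies of $O=(Y,E,M,X)$, with law $P$. All laws have densities with respect to a $\sigma$-finite product measure $\nu$, and $f$ denotes the marginal and conditional densities of $P$. We assume \emph{positivity}: $f(e\mid x)>0$ and $f(m\mid e,x)>0$ for $e=0,1$ and all $m$ in the support of the mediator. No uniform lower bound is imposed.

For a pair $(e,e')\in\{(1,0),(0,0),(1,1)\}$, let $Q$ be the law of $(X,M,Y)$ with density
\[
f(x)\,f(m\mid e',x)\,f(y\mid e,m,x),
\]
and put $\psi(P)=\E_Q(Y)$. The three pairs give, in the notation of TS, the mediation functional $\theta_0$ and the means $\delta_0$ and $\delta_1$. The model $\Mnp$ consists of the laws that satisfy positivity and have $\E_Q|Y|<\infty$ for each pair.

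Under consistency and sequential ignorability, $\psi=\E(Y_{e,M_{e'}})$ [Imai, Keele and Yamamoto (2010)]. The natural direct and indirect effects are then $\theta_0-\delta_0$ and $\delta_1-\theta_0$. These causal assumptions serve only to interpret $\psi$, and the proofs do not use them.

\subsection{Semiparametric efficiency bounds for $\Mnp$}

Fix a pair $(e,e')$. Define the two \emph{regressions}
\[
\mu(M,X)=\E(Y\mid E=e,M,X),\qquad \eta(X)=\E\{\mu(M,X)\mid E=e',X\},
\]
and the two \emph{weights}
\[
W=\frac{I(E=e)\,f(M\mid e',X)}{f(e\mid X)\,f(M\mid e,X)},\qquad
V=\frac{I(E=e')}{f(e'\mid X)} .
\]
We take versions that are finite everywhere. Note that $\eta=\E_Q(\mu\mid X)=\E_Q(Y\mid X)$, so $\E(\eta)=\psi$. Cancelling densities shows that the weights convert $P$ into $Q$:
\begin{equation}\label{change}
\E\{W h(X,M,Y)\mid X\}=\E_Q(h\mid X),\qquad
\E\{V h(X,M)\mid X\}=\E_Q(h\mid X),
\end{equation}
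whenever either side converges absolutely. Splitting $Y$ as $(Y-\mu)+(\mu-\eta)+\eta$ and weighting the pieces gives
\begin{equation}\label{D}
D=W(Y-\mu)+V(\mu-\eta)+\eta .
\end{equation}

\begin{lemma}\label{lem:unbiased}
Let $\bar D$ be \eqref{D} with $W,V,\mu,\eta$ replaced by finite functions $\bar W=I(E=e)w(M,X)$, $\bar V=I(E=e')v(X)$, $\bar\mu(M,X)$ and $\bar\eta(X)$. If $\bar D$ is integrable, then $\E(\bar D)=\psi$ in each of the cases
\[
\text{\rm(a) }(\bar\mu,\bar\eta)=(\mu,\eta);\qquad
\text{\rm(b) }(\bar\mu,\bar V)=(\mu,V);\qquad
\text{\rm(c) }(\bar W,\bar V)=(W,V).
\]
\end{lemma}

We use the standard definitions [van der Vaart (1998), Section~25.3]. A submodel $P_t$ through $P_0=P$, with densities $p_t$, has \emph{score} $U$ if $(\sqrt{p_t}-\sqrt p)/t\to U\sqrt p/2$ in $L_2(\nu)$. A function $S$ with mean zero and finite variance is an \emph{influence function} if
\begin{equation}\label{gradient}
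\frac{d}{dt}\psi(P_t)\Big|_{t=0}=\E(SU)
\end{equation}
along the submodels considered. It is \emph{efficient} if it lies in the closed linear span of their scores, and its variance is then the efficiency bound.

The simplest submodels are the \emph{tilts} $dP_t=(1+tU)\,dP$, with $U$ bounded and of mean zero. A tilt has score $U$, and these scores are dense in the space $L_2^0(P)$ of square-integrable functions with mean zero. Tilts therefore suffice to determine the efficient influence function and the bound. We shall also prove \eqref{gradient} for general submodels. Let $W_t$ and $V_t$ be the weights of $P_t$, and put
\[
D_t=W_t(Y-\mu)+V_t(\mu-\eta)+\eta ,
\]
where $\mu$ and $\eta$ remain the regressions of $P$. Call a submodel \emph{regular} if it has a score and, for each pair,
\begin{equation}\label{moment}
\limsup_{t\to0}\int D_t^2\,d(P_t+P)<\infty .
\end{equation}

Some condition of this kind is unavoidable. Take a continuous outcome and any tilt, and add $t^{-3}$ to $Y$ with probability $t^4$, independently of $O$. The score is unchanged, but $\psi$ increases by $t$, so no $S$ satisfies \eqref{gradient} along all submodels that have a score. TS exclude such paths implicitly, by differentiating under the integral sign.

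\begin{theorem}[TS, Theorem 1]\label{thm:eif}
Let $P\in\Mnp$, write $\eta_{ee'}$ for the function $\eta$ of the pair $(e,e')$, and suppose that the following have finite variance:
\begin{align*}
S_{\theta_0}&=\frac{I(E=1)\,f(M\mid0,X)}{f(1\mid X)\,f(M\mid1,X)}\{Y-\E(Y\mid E=1,M,X)\}\\
&\quad+\frac{I(E=0)}{f(0\mid X)}\{\E(Y\mid E=1,M,X)-\eta_{10}(X)\}+\eta_{10}(X)-\theta_0,\\
S_{\delta_e}&=\frac{I(E=e)}{f(e\mid X)}\{Y-\eta_{ee}(X)\}+\eta_{ee}(X)-\delta_e,\qquad e=0,1 .
\end{align*}
Then every tilt is regular, and each of these functions satisfies \eqref{gradient}, for its own parameter, along every regular submodel. The efficient influence functions in $\Mnp$ of the mediation functional, the natural direct effect and the natural indirect effect are
\[
S_{\theta_0},\qquad S_{\mathrm{NDE}}=S_{\theta_0}-S_{\delta_0},\qquad S_{\mathrm{NIE}}=S_{\delta_1}-S_{\theta_0}.
\]
The efficiency bounds are their variances.
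\end{theorem}

TS report the bounds on the information scale, as the reciprocals of these variances. The displayed functions are just $D-\psi$ for the three pairs: when $e=e'$ we have $W=V$, and $\mu$ cancels from \eqref{D}.

\subsection{Triply robust estimation}

Take parametric working models for the mediator density, the exposure probability and the outcome regression, with positive working densities. Their parameters form the variation independent blocks of $\beta=(\beta_m,\beta_e,\beta_y)$. As in TS, $\hat\beta$ solves $\Pn S_\beta(\beta)=0$, where $\Pn$ is the empirical law. The vector $S_\beta$ stacks the two likelihood scores and the outcome residual multiplied by a fixed function of $(E,M,X)$.

Let $D(\beta)$ be \eqref{D} computed from the working models, with $\eta$ obtained by integrating the working regression against the working mediator density. The estimator $\Pn D(\hat\beta)$ is the estimator $\hat\theta_0^{\,\mathrm{triply}}$ of TS for the pair $(1,0)$, and their $\hat\delta_e^{\,\mathrm{doubly}}$ for the pair $(e,e)$. The cases of Lemma~\ref{lem:unbiased} correspond to $\mathcal M_a$, $\mathcal M_b$ and $\mathcal M_c$. Hence, provided $D(\beta)$ is integrable,
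\begin{equation}\label{triple}
\E\{D(\beta)\}=\psi\quad\text{whenever two of the working models equal the truth at }\beta .
\end{equation}

TS assume regularity conditions for estimating equations by reference to Robins, Mark and Newey (1992). We spell out the conditions of this standard type that we use. For each pair, let $\Psi(\beta)$ stack $S_\beta(\beta)$ and $D(\beta)$, and let $\dot\Psi=\partial\Psi/\partial\beta^T$.
\begin{itemize}
\item[(R1)] $\hat\beta\to\beta^*$ in probability, where $\E\{S_\beta(\beta^*)\}=0$. Each correctly specified working model equals the truth at $\beta^*$.
\item[(R2)] $\Psi$ is continuously differentiable on a ball $N$ around $\beta^*$. Both $\|\Psi(\beta^*)\|^2$ and $L=\sup_N\|\dot\Psi\|$ are integrable, and $J=\E\{\partial S_\beta(\beta^*)/\partial\beta^T\}$ is nonsingular.
\end{itemize}
Regularity and efficiency in $\Mun$ refer to the submodels with a score along which these conditions hold locally uniformly, in the following sense.
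\begin{itemize}
\item[(R3)] There are roots $\beta_t\to\beta^*$ of $\E_t\{S_\beta(\beta)\}=0$ at which two of the working models equal the truth under $P_t$. Also, $\E_t\|\Psi(\beta^*)\|^2$ is bounded and $L$ is uniformly integrable under the laws $P_t$.
\end{itemize}

\begin{theorem}[TS, Theorem 2]\label{thm:triple}
Let $P\in\Mun$ satisfy {\rm(R1)} and {\rm(R2)}. For each pair put $G=\E\{\partial D(\beta^*)/\partial\beta^T\}$ and
\[
\Sun_\psi=D(\beta^*)-\psi-GJ^{-1}S_\beta(\beta^*).
\]
\begin{itemize}
\item[\rm(i)] Mediation functional: $\hat\theta_0^{\,\mathrm{triply}}$ is RAL in $\Mun$ with influence function $\Sun_{\theta_0}$.
\item[\rm(ii)] Natural direct effect: $\hat\theta_0^{\,\mathrm{triply}}-\hat\delta_0^{\,\mathrm{doubly}}$ is RAL in $\Mun$ with influence function $\Sun_{\theta_0}-\Sun_{\delta_0}$.
\item[\rm(iii)] Natural indirect effect: $\hat\delta_1^{\,\mathrm{doubly}}-\hat\theta_0^{\,\mathrm{triply}}$ is RAL in $\Mun$ with influence function $\Sun_{\delta_1}-\Sun_{\theta_0}$.
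\item[\rm(iv)] If $P\in\mathcal M_a\cap\mathcal M_b\cap\mathcal M_c$, these influence functions equal $S_{\theta_0}$, $S_{\mathrm{NDE}}$ and $S_{\mathrm{NIE}}$, and they are efficient in $\Mun$.
\end{itemize}
In particular, each estimator is asymptotically normal at rate $\sqrt n$, with the variance of its influence function.
\end{theorem}

\section{A comparison to some existing proofs}\label{sec:compare}

TS prove Theorem~\ref{thm:eif} by the product rule. They differentiate three factors of the mediation formula and rewrite each resulting integral as a covariance with the score. The influence function of $\delta_e$ is imported from Robins, Rotnitzky and Zhao (1994) and Hahn (1998), and robustness is a further calculation for each submodel. Levy (2019) systematizes derivations of this kind. The calculus of point masses and product rules [Hines et al.\ (2022), Kennedy (2022)] finds the formula quickly, but beyond discrete data its answer still has to be verified. In the present proof the unbiasedness lemma, which is needed for robustness in any case, replaces the three derivative calculations and the imported result.

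The closest earlier approach is through a von Mises expansion; see Kennedy (2022) for the method and Liu et al.\ (2024) for mediation functionals. One writes
\[
\psi(P_t)-\psi(P)=\int D\,d(P_t-P)+R_t,
\]
expresses $R_t$ through products of errors in the weights and in the regressions, and shows that these products are $o(t)$. Identity \eqref{secant} is this expansion with the remainder absorbed into the integrand, since $R_t=\int(D_t-D)\,d(P_t-P)$. In that form there is no product formula to derive and no rate to establish, and the regressions of $P_t$ never appear.

Chen, Kennedy and Balakrishnan (2026) show in general that Neyman orthogonality implies pathwise differentiability. Their theorem assumes differentiable nuisance paths, a Fr\'echet differentiable estimating function and a Hellinger--Lipschitz target. None of these has to be checked here, because exact unbiasedness is used in place of orthogonality.

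Several ingredients are known. Lemma~\ref{lem:unbiased} is the unbiasedness property of TS, stated for weights and regressions that vary separately. Forms of it appear in Zheng and van der Laan (2012) and Liu et al.\ (2024), and Molina et al.\ (2017) study the general structure. Obtaining a derivative from an exact difference formula is Carath\'eodory's device. In reinforcement learning it leads from the performance difference formula, a telescoping identity much like \eqref{secant}, to the policy gradient [Kakade and Langford (2002), Cao (2007)]. Lemma~\ref{lem:limit} below is a variant of a classical argument [Ibragimov and Has'minskii (1981)]; see also Arga\~naraz and Escanciano (2023). The expansion used for Theorem~\ref{thm:triple} is the usual one for estimating equations. Our contribution is to apply the unbiasedness lemma under two laws at once, which reduces Theorem~\ref{thm:eif} to a continuity statement.

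\section{Discussion}

Theorems~\ref{thm:eif} and~\ref{thm:triple} both follow from Lemma~\ref{lem:unbiased}. The first uses cases (a) and (c) under two neighboring laws, and the second uses whichever case the working models satisfy. The proof also explains the form of the influence function: its three terms are the pieces of a telescoping sum for $Y$, each weighted from $P$ to $Q$. We have not treated the sensitivity analysis of TS or their supplementary results for a known mediator density.

\appendix
\section*{Appendix}

\begin{proof}[Proof of Lemma~\ref{lem:unbiased}]
It is enough to show that $\E(\bar D\mid X)=\eta$, so we condition on $X$ throughout. If $\bar\mu=\mu$, the first summand of $\bar D$ has mean zero. In case (a) so does the second, which leaves $\eta$. In cases (b) and (c), by \eqref{change}, the mean is respectively
\[
\E_Q\{(\mu-\bar\eta)+\bar\eta\mid X\}=\eta
\qquad\text{and}\qquad
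\E_Q\{(Y-\bar\mu)+(\bar\mu-\bar\eta)+\bar\eta\mid X\}=\eta .
\]

The summands may be integrated separately, for the following reason. Given $X$, the function $\bar\eta$ is constant and $\bar V$ is bounded. If $\bar\mu=\mu$, the last two summands are thus integrable, and so is the first. In case (c) with $e\ne e'$, the first two summands live on disjoint events, so each is integrable. In case (c) with $e=e'$, the function $\bar\mu$ cancels and may be taken equal to $\mu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:eif}]
Fix a pair, and let $P_t$ be a tilt with score $U$. The three summands of $D$ are square integrable, because they are the successive differences of $D$, $\E(D\mid E,M,X)$, $\E(D\mid X)$ and $0$. The tilt multiplies every marginal density by a factor within $|t|\sup|U|$ of $1$. Hence $P_t\in\Mnp$ for small $t$, and $W_t$ and $V_t$ equal $W$ and $V$ up to factors that tend to $1$ uniformly. It follows that $D_t\to D$ in $L_2(P)$ and that \eqref{moment} holds.

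Lemma~\ref{lem:unbiased}(a), applied under $P$, gives $\E(D_t)=\psi(P)$. Lemma~\ref{lem:unbiased}(c), applied under $P_t$, gives $\E_t(D_t)=\psi(P_t)$. Subtracting gives \eqref{secant}, and so
\[
\frac{\psi(P_t)-\psi(P)}{t}=\E(D_tU)\longrightarrow\E(DU)=\E\{(D-\psi)U\}.
\]
The scores of tilts are dense in $L_2^0(P)$. Therefore $D-\psi$ is the only influence function, and it is efficient. Taking differences between pairs gives $S_{\mathrm{NDE}}$ and $S_{\mathrm{NIE}}$.

Along any other regular submodel, \eqref{secant} holds for the same reason. Since $p_t\to p$ in $L_1(\nu)$, all marginal densities converge in $L_1$. By positivity, the weights, and hence $D_t$, converge in $P$-probability. The limit passes through the integral in \eqref{secant} by the next lemma, which gives \eqref{gradient}.
\end{proof}

\begin{lemma}\label{lem:limit}
Suppose that $P_t$ has score $U$, that $h_t\to h$ in $P$-probability, and that $\int h_t^2\,d(P_t+P)$ stays bounded as $t\to0$. Then $t^{-1}\int h_t\,d(P_t-P)\to\E(hU)$.
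\end{lemma}

\begin{proof}
The quotient is the $L_2(\nu)$ inner product of $h_t(\sqrt{p_t}+\sqrt p)$, which is bounded in norm, with $(\sqrt{p_t}-\sqrt p)/t$, which tends to $U\sqrt p/2$. It therefore equals $\E(Z_tU)+o(1)$, where $Z_t=h_t(1+\sqrt{p_t/p})/2$. Now $Z_t\to h$ in probability, and $Z_t$ is bounded in $L_2(P)$. By the Cauchy--Schwarz inequality, $Z_tU$ is uniformly integrable, so $\E(Z_tU)\to\E(hU)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:triple}]
By linearity it suffices to treat one pair. A single expansion gives both asymptotic linearity and regularity. Let $(R,b)$ stand either for $(\Pn,\hat\beta)$, with limits in probability, or for $(P_t,\beta_t)$ as in (R3). Write $Rh=\int h\,dR$. Then
\begin{equation}\label{taylor}
R\Psi(b)=R\Psi(\beta^*)+\{P\dot\Psi(\beta^*)+o(1)\}(b-\beta^*).
\end{equation}
To see this, note that $Rh\to Ph$ for each fixed $h$ with $|h|\le2L$, by the law of large numbers or by uniform integrability. Apply this to the entries of $\dot\Psi(\beta^*)$ and to $\sup_{\|\beta-\beta^*\|\le r}\|\dot\Psi(\beta)-\dot\Psi(\beta^*)\|$, whose mean tends to zero with $r$. The mean value theorem then gives \eqref{taylor}.

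Since $RS_\beta(b)=0=PS_\beta(\beta^*)$, the first rows of \eqref{taylor} give
\[
b-\beta^*=-\{J^{-1}+o(1)\}(R-P)S_\beta(\beta^*).
\]
Since $PD(\beta^*)=\psi(P)$ by \eqref{triple}, the last row becomes
\begin{equation}\label{expand}
RD(b)-\psi(P)=(R-P)\Sun_\psi+o\{\|(R-P)S_\beta(\beta^*)\|\}.
\end{equation}

For $R=\Pn$ the remainder is $o_P(n^{-1/2})$, which proves asymptotic linearity and normality. For $R=P_t$ the left-hand side is $\psi(P_t)-\psi(P)$, again by \eqref{triple}. Lemma~\ref{lem:limit}, with integrands that do not depend on $t$, shows that the remainder is $o(t)$ and that $\Sun_\psi$ satisfies \eqref{gradient}. By Le Cam's third lemma [van der Vaart (1998), Example~6.7 and Lemma~25.14], sampling from $P_{c/\sqrt n}$ shifts the normal limit of $\sqrt n\{\Pn D(\hat\beta)-\psi(P)\}$ by $c\,\E(\Sun_\psi U)$. By \eqref{gradient}, this is also the limit of $\sqrt n\{\psi(P_{c/\sqrt n})-\psi(P)\}$. The estimator is thus regular, which proves (i)--(iii).

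For (iv), all three working models equal the truth at $\beta^*$. Changing one coordinate of $\beta^*$ leaves two of them correct, so by \eqref{triple} it does not change $\E\{D(\beta)\}$. Hence $G=0$ and $\Sun_\psi=D-\psi$.

It remains to show that the scores of $\Mun$ span a dense subspace of $L_2^0(P)$. A bounded $U$ of mean zero is the sum of the successive differences of
\[
U,\qquad \E(U\mid M,E,X),\qquad \E(U\mid E,X),\qquad \E(U\mid X),\qquad 0 .
\]
The tilt by any one of these four differences changes only one factor of
\[
f(y\mid e,m,x)\,f(m\mid e,x)\,f(e\mid x)\,f(x),
\]
so it stays in $\Mun$. It also satisfies (R3). The moment conditions hold because the likelihood ratio is bounded. The blocks of $\beta_t$ for the unchanged factors can be kept at $\beta^*$, where their estimating functions still have conditional mean zero. The remaining block, if any, is supplied by the implicit function theorem, since $J$ is block diagonal and nonsingular. Thus $U$ is a sum of scores of $\Mun$, and $D-\psi$ is efficient in that model.
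\end{proof}

\end{document}
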